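\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Game}{}
\renewcommand{\Game}{\mathcal{G}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\bsigma}{\bar\sigma}
\newcommand{\btau}{\bar\tau}
\newcommand{\brho}{\bar\rho}

\title{Extreme risk-sensitive equilibria always exist,\\ but may need memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study multiplayer simple stochastic games in which each player is a pessimist or an optimist, and values a strategy profile by the worst or the best payoff that has positive probability. Brice, Henzinger and Thejaswini proved that these games have a stationary equilibrium when all rewards are non-negative. They conjectured that equilibria, and even stationary ones, exist for arbitrary rewards.

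We prove the first conjecture and disprove the second. Every game with $p$ players has a pure equilibrium with $p$ memory states, computable in polynomial time, and existence extends to all Borel payoffs with finitely many values. Stationary equilibria are guaranteed exactly when there is no pessimist, or there is no optimist and at most two pessimists. For all other numbers of pessimists and optimists, deciding whether one exists is $\NP$-complete. We also determine which signs of rewards guarantee stationary equilibria, and show that one bit of memory suffices for any number of pessimists. Finally, the constrained existence problem is $\NP$-hard with a single pessimist, but polynomial for every fixed number of players.
\end{abstract}

\section{Introduction}

Stochastic games on graphs model systems in which several agents pursue their own goals in a random environment. Nash equilibria assume that each agent maximises an expected payoff. This describes neither an agent who can accept no chance of failure, nor one who is satisfied by any chance of success. It is also algorithmically costly: whether there is a Nash equilibrium with payoffs in given intervals is undecidable~\cite{UW11}.

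Consider two agents who pass a token back and forth, after a coin has decided who starts. Whoever holds the token may stop the game. The first agent earns $1$ if she stops and $2$ if the other does. The second pays $1$ if he stops and $2$ if the other does. If nobody stops, nothing is paid. Suppose that the first agent looks only at her worst case, and the second only at his best case. We will see that no way of playing that ignores the past is stable, although one bit of memory gives an equilibrium.

\subparagraph*{Extreme risk measure.}
Brice, Henzinger and Thejaswini~\cite{BHT25} introduced such \emph{pessimists} and \emph{optimists} into games with terminal rewards, and called the resulting equilibria \emph{extreme risk-sensitive equilibria} (XRSEs); see also~\cite{Bri26}. They proved two main results. First, a stationary XRSE exists if all rewards are non-negative. Second, the constrained existence problem is $\NP$-complete, and polynomial if all players are optimists. The $\NP$ upper bound has since been extended to concurrent stopping games~\cite{BHT26}.

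The sign hypothesis in the first result is not a normalisation. Infinite plays are worth $0$, so with negative rewards some players may want the game to last forever while others want it to end. It was conjectured in~\cite{BHT25} that XRSEs exist without this hypothesis, and that stationary ones do too.

\subparagraph*{Equilibria and memory.}
For expected payoffs, Thuijsman and Raghavan~\cite{TR97} obtained equilibria in turn-based games by letting all players play optimally against the others, and punishing deviations. Our existence proof adapts their construction. Stationary Nash equilibria may fail to exist~\cite{BGMOV18,HR19}, although they do exist for several qualitative objectives on deterministic arenas~\cite{AMS26}. These results do not settle the question for XRSEs. In particular, randomisation is more stable under extreme risk: a pessimist who cannot avoid one bad outcome is indifferent to everything else that happens, provided that it is no worse.

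\subparagraph*{Our results.}
Firstly, we remove the sign hypothesis from the existence theorem (Section~\ref{sec:existence}). Every game has a pure XRSE, with at most as many memory states as players. Existence does not even depend on the payoffs being terminal rewards.

Secondly, we refute the conjecture on stationary XRSEs and determine where it fails (Section~\ref{sec:stationary}). For fixed numbers of pessimists and optimists, the existence of a stationary XRSE is as follows.
\begin{center}
\begin{tabular}{l|ccc}
 & no pessimist & one or two pessimists & three or more pessimists\\ \hline
no optimist & always & always & $\NP$-complete\\
some optimist & always & $\NP$-complete & $\NP$-complete
\end{tabular}
\end{center}
We also prove that stationary XRSEs exist whenever no pessimist has a positive reward. Together with the theorem of~\cite{BHT25}, this exhausts the sign conditions that guarantee them.

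Thirdly, we show how little must be added to stationary strategies (Section~\ref{sec:memory}). If all players are pessimists, one bit of memory suffices, which is optimal. In every game, it suffices that each player privately draws a stationary strategy before the play begins.

Finally, we sharpen the second main result of~\cite{BHT25} (Section~\ref{sec:constrained}). One pessimist already makes constrained existence $\NP$-hard, while the problem is polynomial for any fixed number of players.

\section{Preliminaries}

\subparagraph*{Games.}
A \emph{game} $\Game$ is played on a finite directed graph $(V,E)$ from an initial vertex $v_0$, by a finite set of players $\Pi$, partitioned into \emph{pessimists} $P$ and \emph{optimists} $O$. A vertex without outgoing edges is \emph{terminal}, and a terminal $t$ gives each player $i$ a \emph{reward} $\mu_i(t)$. Every other vertex is either controlled by one player or \emph{stochastic}. We write $V_i$ for the vertices of player $i$. A stochastic vertex carries a distribution that gives positive probability to each outgoing edge. In algorithmic statements, all numbers are rational.

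A \emph{history} is a finite path from $v_0$, and a \emph{play} is a maximal path. The \emph{outcome} of a play is its terminal, or $\infty$ if it is infinite. We set $\mu_i(\infty)=0$.

\subparagraph*{Strategies.}
A strategy of player $i$ maps each history ending in $V_i$ to a distribution over outgoing edges. It is \emph{pure} if it never randomises, \emph{stationary} if it depends only on the last vertex, and \emph{positional} if it is both. A player \emph{plays uniformly} if she always draws an outgoing edge uniformly at random. A profile $\bsigma$ defines a probability measure on plays. A history \emph{occurs} if it has positive probability, and $\Out(\bsigma)$ is the set of outcomes of positive probability.

A profile has \emph{$m$ memory states} if all its decisions depend only on the current vertex and on the state of one deterministic $m$-state automaton that reads the edges taken. In~\cite{BHT25} the automaton reads vertices. Both conventions give the same finite-memory profiles, and in both, one state means stationary. Our counts refer to automata that read edges.

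A \emph{lottery of size $s$} consists of drawing one of $s$ stationary strategies, privately, uniformly and before the play, and following it forever. By Kuhn's theorem it is equivalent to a strategy as defined above. Stationary strategies are the lotteries of size $1$.

\begin{definition}[XRSE]
The \emph{risk measure} $\X_i(\bsigma)$ is the minimum of $\mu_i$ over $\Out(\bsigma)$ if $i\in P$, and its maximum if $i\in O$. A profile $\bsigma$ is an \emph{XRSE} if $\X_i(\bsigma_{-i},\sigma_i')\le \X_i(\bsigma)$ for every player $i$ and every strategy $\sigma'_i$.
\end{definition}

Deviations are unrestricted, even when $\bsigma$ is stationary. The \emph{constrained existence problem} asks, given a game and one interval per player, whether some XRSE has each risk measure in its interval. We use the following results.

\begin{theorem}[\cite{BHT25}]\label{thm:BHT}\leavevmode
\begin{enumerate}
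\item[(a)] If all rewards are non-negative, a stationary XRSE exists and can be computed in polynomial time.
\item[(b)] For every XRSE, there is a finite-memory XRSE with the same risk measures.
\item[(c)] The constrained existence problem is $\NP$-complete. It is $\NP$-hard when $O=\emptyset$, and polynomial when $P=\emptyset$.
\end{enumerate}
\end{theorem}

\subparagraph*{Values.}
The next fact is the classical qualitative solution of reachability and safety games~\cite{dAHK07,CJH03}. Either of the two sides may be a coalition of players, possibly empty.

\begin{fact}\label{fact}
Let two sides, Max and Min, share the controlled vertices, and let $B$ be a set of outcomes. There are a set $W\subseteq V$ and positional strategies $\alpha$ of Max and $\beta$ of Min with the following properties. From every vertex of $W$, the strategy $\alpha$ ensures that the outcome is almost surely in $B$. From every other vertex, $\beta$ ensures that it is outside $B$ with positive probability. These objects can be computed in polynomial time, and do not depend on the values of the transition probabilities.
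\end{fact}

A strategy of player $i$ \emph{guarantees} $x$ if $\X_i\ge x$ whatever the others do. A profile of the others \emph{holds $i$ to $x$} if $\X_i\le x$ whatever she does. We need optimal strategies that work from all vertices at once.

\begin{lemma}[App.~\ref{app:values}]\label{lm:values}
For each player $i$, one can compute in polynomial time a map $\val_i\colon V\to\mathbb R$, a positional strategy $\sigma_i^\star$, and a positional profile $\btau^i$ of the other players such that, from every vertex $v$, the strategy $\sigma_i^\star$ guarantees $\val_i(v)$ and $\btau^i$ holds $i$ to $\val_i(v)$. Moreover:
\begin{enumerate}
\item[(V1)] If $uv\in E$ and $u\in V_i$, then $\val_i(v)\le\val_i(u)$.
\item[(V2)] If $i\in P$ and $uv\in E$, with $u\notin V_i$ or $v=\sigma_i^\star(u)$, then $\val_i(v)\ge\val_i(u)$.
\item[(V3)] If $i\in P$ and $\val_i(v)<0$, then the others hold $i$ to $\val_i(v)$ from $v$ by playing uniformly.
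\end{enumerate}
\end{lemma}

In particular, every XRSE gives player $i$ at least $\val_i(v_0)$.

\section{Extreme risk-sensitive equilibria exist}\label{sec:existence}

\begin{theorem}\label{thm:existence}
Every game with $p\ge1$ players and arbitrary rewards has a pure XRSE with at most $p$ memory states. It can be computed in polynomial time.
\end{theorem}

We remove the players one at a time, using threats as in~\cite{TR97}. The argument is phrased in terms of histories, so that it also applies to more general payoffs. Write $\val_i(h)$ for the value of the last vertex of $h$. Call a pure strategy $\sigma_i$ \emph{steady} if, for every $\bsigma_{-i}$ and every history $h$ that occurs under $\bsigma=(\bsigma_{-i},\sigma_i)$:
\begin{itemize}
\item if $i\in P$, then almost every play extending $h$ pays her at least $\val_i(h)$;
\item if $i\in O$, then $\X_i(\bsigma)\ge\val_i(h)$.
\end{itemize}
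The strategy $\sigma_i^\star$ is steady, since it is positional and optimal from every vertex. Let $\Game[\sigma_i]$ be the game in which $i$ is forced to follow $\sigma_i$.

\begin{lemma}\label{lm:elimination}
Let $\sigma_i$ be steady, and let $\brho$ be an XRSE of $\Game[\sigma_i]$. Consider the profile that follows $\brho$ until player $i$ first departs from $\sigma_i$, after which the others hold her to the value of the history just reached. This profile is an XRSE of $\Game$.
\end{lemma}

\begin{proof}
A deviation of another player never triggers the threat. It is thus a deviation in $\Game[\sigma_i]$, and is not profitable.

Fix a deviation of player $i$. Let $\prob'$ be the resulting measure, let $\prob$ be that of $\brho$, and put $z=\X_i(\brho)$. Every history compatible with $\sigma_i$ satisfies $\prob'(h)\le\prob(h)$. So if her first departure takes place at $h$ with positive probability, then $h$ occurs under $\brho$. Conditionally on that departure, her risk measure is at most $\val_i(h)$ by (V1).

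Suppose that $i$ is an optimist. On the plays without departure we have $\prob'\le\prob$, so almost all of them pay at most $z$. After a first departure at $h$, her payoff is almost surely at most $\val_i(h)$, which is at most $z$ by steadiness.

Suppose that $i$ is a pessimist. The event $A=\{\mu_i\le z\}$ has $\prob(A)>0$. Let $K$ be the prefix-closed set of histories $h$ such that the plays of $A$ extending $h$ have positive $\prob$-measure. By steadiness, $\val_i(h)\le z$ for all $h\in K$. If she departs at a history of $K$ with positive probability, her risk measure is therefore at most $z$. Otherwise, $\prob'(h)=\prob(h)$ for all $h\in K$, by induction on the length of $h$. The two measures then agree on the set of plays whose prefixes all lie in $K$. This set contains $\prob$-almost every play of $A$, so $\prob'(A)>0$, and again her risk measure is at most $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
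If only one player $i$ has choices, then $\sigma_i^\star$ is a positional XRSE. Otherwise, pick a player $i$ who has choices, solve $\Game[\sigma_i^\star]$ recursively, and apply Lemma~\ref{lm:elimination}. This adds one memory state. It is entered when an edge of $i$ not selected by $\sigma_i^\star$ is taken, it is never left, and in it the players follow $(\btau^i,\sigma_i^\star)$.
\end{proof}

\subsection*{Beyond terminal rewards}

If $\mu_i$ is any bounded Borel function of the play, define $\X_i$ as its essential infimum for a pessimist and its essential supremum for an optimist, as in~\cite{BHT25}.

\begin{theorem}[App.~\ref{app:borel}]\label{thm:borel}
If each payoff function is Borel and takes finitely many values, there is a pure XRSE. If each is Borel and bounded, then for every $\varepsilon>0$ there is a pure profile from which no player can raise her risk measure by more than $\varepsilon$.
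\end{theorem}

\begin{proof}[Proof sketch]
Almost-sure Borel objectives are determined with pure strategies, so every history has a value. A player obtains a steady strategy by switching to a new optimal strategy whenever the value reaches a new maximum. Lemma~\ref{lm:elimination} then applies.
\end{proof}

\section{Stationary equilibria}\label{sec:stationary}

This section proves the following two theorems.

\begin{theorem}\label{thm:dichotomy}
Fix the numbers $|P|$ and $|O|$.
\begin{enumerate}
\item[(a)] If $|P|=0$, or if $|O|=0$ and $|P|\le2$, then every game has a stationary XRSE, computable in polynomial time.
\item[(b)] In all other cases, some games have no stationary XRSE, and deciding whether a game has one is $\NP$-complete.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:signs}
If no pessimist has a positive reward, then a stationary XRSE exists and can be computed in polynomial time.
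\end{theorem}

\subsection{Two counterexamples}

Both games of Figure~\ref{fig:games} contain a cycle on two vertices $a,b$, which player~1 prefers to leave only if player~2 does not, and player~2 only if player~1 does. This cycle is a known obstacle to subgame perfection~\cite{SV03,AGH10}. The role of the vertex $d$ in the second game is inspired by the example of~\cite{BGMOV18}. We say that a stationary profile \emph{uses} an edge if it gives that edge positive probability, whether or not its source is reached.

\begin{figure}[ht]
\centering
\tikzset{pone/.style={draw,circle,minimum size=7mm,inner sep=0pt},
ptwo/.style={draw,rectangle,minimum size=6.5mm,inner sep=0pt},
pthree/.style={draw,double,circle,minimum size=7mm,inner sep=0pt},
stoch/.style={circle,fill=black,text=white,minimum size=5.5mm,inner sep=0pt}}
\begin{tikzpicture}[->,>=latex]
\node[stoch] (v) at (1,1.4) {$v_0$};
\node[pone] (a) at (0,0) {$a$};
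\node[ptwo] (b) at (2,0) {$b$};
\node (t1) at (0,-1.4) {$t_1$};
\node (t2) at (2,-1.4) {$t_2$};
\path (v) edge (a) edge (b) (a) edge[bend left=15] (b) edge (t1)
      (b) edge[bend left=15] (a) edge (t2);
\end{tikzpicture}
\hspace{15mm}
\begin{tikzpicture}[->,>=latex,scale=0.9]
\node[pthree] (v) at (0,0) {$v_0$};
\node[stoch] (r) at (1.4,1.1) {$r$};
\node[stoch] (s) at (1.4,-1.4) {$s$};
\node[pone] (d) at (3,2) {$d$};
\node[pone] (c) at (3,0.6) {$c$};
\node[pone] (a) at (6,2) {$a$};
\node[ptwo] (b) at (6,-1.4) {$b$};
\node[stoch] (q) at (3.4,-0.7) {$q$};
\node (t1) at (7.3,2) {$t_1$};
\node (t2) at (2,-0.4) {$t_2$};
\node (t3) at (0,-1.4) {$t_3$};
\node (t4) at (4.4,1) {$t_4$};
\node (t5) at (1.5,2.3) {$t_5$};
\path (v) edge (r) edge (s) (r) edge (c) edge (d) (s) edge (b) edge (t3)
      (d) edge (a) edge (t5) (c) edge (b) edge (t4)
      (a) edge[bend left=12] (b) edge (t1)
      (b) edge[bend left=12] (a) edge (q) (q) edge (c) edge (t2);
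\end{tikzpicture}
\caption{The games $\mathcal H_1$ (left) and $\mathcal H_2$ (right). Circles belong to player~1, squares to player~2, and the double circle to player~3. Black vertices are stochastic.}
\label{fig:games}
\end{figure}

The game $\mathcal H_1$ is the example of the introduction. Player~1 is a pessimist and player~2 an optimist. The rewards are $\mu(t_1)=(1,-2)$ and $\mu(t_2)=(2,-1)$.

\begin{proposition}\label{prop:H1}
The game $\mathcal H_1$ has no stationary XRSE.
\end{proposition}

\begin{proof}
Consider which of the edges $at_1$ and $bt_2$ are used. If both are, player~1 has risk measure $1$, and obtains $2$ by never stopping. If only $bt_2$ is, player~2 has $-1$, and obtains $0$ by never stopping. If neither is, player~1 has $0$, and obtains $1$ by stopping. If only $at_1$ is, player~2 has $-2$, and obtains $-1$ by stopping, since the play starts with $v_0b$ with positive probability.
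\end{proof}

In $\mathcal H_2$, all three players are pessimists. Its vertices are as follows.
\begin{center}
\begin{tabular}{l|cccccccc}
vertex & $v_0$ & $r$ & $s$ & $q$ & $a$ & $b$ & $c$ & $d$\\ \hline
controller & 3 & chance & chance & chance & 1 & 2 & 1 & 1\\
successors & $r,s$ & $c,d$ & $b,t_3$ & $c,t_2$ & $b,t_1$ & $a,q$ & $b,t_4$ & $a,t_5$
\end{tabular}
\end{center}
The rewards are
\begin{gather*}
\mu(t_1)=(1,-2,0),\qquad \mu(t_2)=(3,-1,0),\qquad \mu(t_3)=(3,0,-1),\\
\mu(t_4)=(2,0,-2),\qquad \mu(t_5)=(2,0,0).
\end{gather*}

\begin{proposition}\label{prop:H2}
The game $\mathcal H_2$ has no stationary XRSE.
\end{proposition}

\begin{proof}
Suppose that $\bsigma$ is one.

\emph{Case 1: the edge $bq$ is used.} If player~1 never moves to a terminal, the play almost surely ends in $t_2$ or $t_3$, and she gets $3$. Hence $\Out(\bsigma)\subseteq\{t_2,t_3\}$, and she uses no edge to a terminal at any vertex that is reached. The vertex $b$ is reached with positive probability, from $s$ or through $c$. So are $q$, $t_2$ and $c$, and therefore $ct_4$ is not used.

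Player~3 then gets $0$ by moving to $r$, so she does not use $v_0s$. Thus $d$ is reached, and then $a$, so neither $dt_5$ nor $at_1$ is used. Player~2 has risk measure $-1$. By always moving from $b$ to $a$, he makes the play infinite and gets $0$. This is a contradiction.

\emph{Case 2: the edge $bq$ is not used.} From $a$ and $b$, the only possible outcomes are then $t_1$ and $\infty$. Player~3 gets exactly $-1$ by moving to $s$, so $t_4\notin\Out(\bsigma)$.

If $v_0s$ is not used, then $c$ is reached and is followed by $b$. Player~1 gets at most $1$, while stopping at $c$ and $d$ would give her $2$. So $v_0s$ is used, and $\X_3(\bsigma)=-1$. Since moving to $r$ is not profitable, the edge $ct_4$ is used. Since $t_4\notin\Out(\bsigma)$, the edge $v_0r$ is not.

Player~1 must use $at_1$, as otherwise she gets $0$ instead of $1$. Hence $\X_2(\bsigma)=-2$. By always moving from $b$ to $q$, player~2 ensures that $a$ is never visited, and gets at least $-1$. This is again a contradiction.
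\end{proof}

In both games, player~1 has only positive rewards and nobody else has any. So Theorems~\ref{thm:BHT}(a) and~\ref{thm:signs} cannot be extended in terms of signs. More precisely, suppose that positive and negative rewards are each allowed or forbidden, separately for pessimists and for optimists. Then stationary XRSEs are guaranteed if and only if negative rewards are forbidden to everybody, or positive rewards are forbidden to pessimists.

\subsection{Reduced games}

The algorithm behind Theorem~\ref{thm:BHT}(a) lets a pessimist discard the edges that she can profitably avoid against the current profile. With negative rewards, she may need them again later, once others have discarded the edges that ended the game. We therefore prune according to values, which makes every step permanent.

\begin{definition}[Reduced game]
A game is \emph{reduced} if every vertex is reachable from $v_0$, and $\val_i(v)\ge\val_i(v_0)$ for all $i\in P$ and $v\in V$.
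\end{definition}

In a reduced game we write $x_i=\val_i(v_0)$. Every terminal then gives pessimist $i$ at least $x_i$. If $x_i\le0$, so does every outcome.

\begin{lemma}\label{lm:pruning}
By deleting vertices, every game $\Game$ can be turned in polynomial time into a reduced game $\Game'$ in which no pessimist has a smaller value at $v_0$. Every XRSE of $\Game'$ made of lotteries extends to an XRSE of $\Game$ made of lotteries of the same sizes.
\end{lemma}

\begin{proof}
Unreachable vertices can clearly be deleted. Suppose that, for some pessimist $i$ with $x=\val_i(v_0)$, the set $L=\{v\mid\val_i(v)<x\}$ is nonempty. We show that $L$ can be deleted; the lemma follows by repeating the two steps.

By (V2), only edges of player $i$ enter $L$, and $\sigma_i^\star$ selects none of them. Deleting $L$ thus leaves a game $\Game'$ with no new terminal. Every pessimist $j$ can still play $\sigma_j^\star$ in it, so her value at $v_0$ does not decrease.

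Extend an XRSE of $\Game'$ by playing $(\btau^i,\sigma_i^\star)$ on $L$, whichever strategies were drawn. Player $i$ gets at least $x$. A deviation that almost surely avoids $L$ is a deviation in $\Game'$. It remains to consider a deviation of $i$ that enters $L$ with positive probability.

Against $\btau^i$, from any vertex of $L$ and whatever she does, there is a positive probability that the play stays in $L$ and pays her less than $x$. Indeed, she could otherwise get at least $x$ almost surely against $\btau^i$, by switching to $\sigma_i^\star$ upon leaving $L$. This event depends only on what is played in $L$, so the deviation is not profitable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
We use induction on the number of edges. By Lemma~\ref{lm:pruning}, we may assume that the game is reduced. Let everybody play uniformly. Each pessimist $i$ has $x_i\le0$, and so gets at least $x_i$. If $x_i=0$, this is her best payoff, and if $x_i<0$, she is held to $x_i$ by (V3). So no pessimist can gain. If no optimist can gain either, we are done.

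Suppose that an optimist $i$ can. Every terminal is already reached with positive probability. Hence all her rewards are negative, and she can make $\infty$ occur with positive probability. By Fact~\ref{fact}, some positional strategy $\sigma_i$ does so. The Markov chain in which she follows $\sigma_i$ and the others play uniformly then has a nonempty closed set $D$ of non-terminal vertices. Only edges of $i$ leave $D$.

Turn the vertices of $D$ into terminals with reward $0$ for everybody. By induction, the new game has a stationary XRSE. Extend it by playing as in the Markov chain on $D$. The risk measures are unchanged. The other players cannot leave $D$, and player $i$ cannot get more than $0$ by leaving it. So the extension is an XRSE. Each round takes polynomial time and deletes an edge.
\end{proof}

When positive rewards are allowed, we can still arrange that at most one pessimist has a positive value.

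\begin{lemma}\label{lm:normal}
To find an XRSE made of lotteries of given sizes, it suffices, up to polynomial time, to treat reduced games with the same players that are of one of two types:
\begin{enumerate}
\item[(I)] $x_i\le0$ for every pessimist $i$;
\item[(II)] one pessimist $j$ has $x_j>0$, every other pessimist $i$ has $x_i<0$, and the play terminates almost surely whenever $j$ plays uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
Reduce the game. If the result $\Game$ is not of type (I), choose a pessimist $j$ with $x_j>0$. Subtract a constant from the terminal rewards of all other players so that they become negative, and call the new game $\Game^-$. Infinite plays are still worth $0$.

An XRSE of $\Game^-$ gives $j$ a positive risk measure. It therefore terminates almost surely, and gives each $i\ne j$ a negative risk measure $z_i$. Any deviation of such a player $i$ reaches a \emph{terminal} of reward at most $z_i$, with positive probability if $i\in P$ and almost surely if $i\in O$. These statements are preserved when the constant is added back to the rewards and to $z_i$. So the profile is an XRSE of $\Game$.

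Now reduce $\Game^-$. The value of $j$ stays positive at $v_0$, so it is positive everywhere. Suppose that the others can prevent almost-sure termination while $j$ plays uniformly. By Fact~\ref{fact} they can do so positionally, and the resulting Markov chain has a nonempty closed set of non-terminal vertices. No edge of $j$ leaves this set, so from it the others hold her to $0$, a contradiction. Thus $j$ forces termination by playing uniformly. All other rewards being negative, we get $x_i<0$ for the other pessimists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}(a)]
The case $P=\emptyset$ follows from Theorem~\ref{thm:signs}, and the one-player case from Theorem~\ref{thm:existence}. For two pessimists $i$ and $j$, apply Lemma~\ref{lm:normal}.

In type (I), let $i$ play $\btau^j$ and $j$ play $\btau^i$. Each player is held to her value, and every outcome gives her at least that value.

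In type (II), let $i$ play $\btau^j$, and let $j$ play uniformly. The play terminates almost surely, so both players get at least their values. Player $j$ is held to $x_j$ by $\btau^j$, and player $i$ to $x_i$ by (V3).
\end{proof}

\subsection{Deciding whether a stationary equilibrium exists}

Propositions~\ref{prop:H1} and~\ref{prop:H2} give the counterexamples of Theorem~\ref{thm:dichotomy}(b), after adding players who control no vertex. The next lemma completes its proof.

\begin{lemma}[App.~\ref{app:npstationary}]\label{lm:npstationary}
Deciding whether a game has a stationary XRSE is in $\NP$. It is $\NP$-hard for one pessimist and one optimist, and for three pessimists.
\end{lemma}

\begin{proof}[Proof sketch]
Player~1 chooses between playing $\mathcal H_1$ (or $\mathcal H_2$) and entering a gadget built from a formula. The first choice is never stable, and the second can be made stable exactly when the formula is satisfiable.
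\end{proof}

\section{Equilibria that are almost stationary}\label{sec:memory}

\subsection{One bit of memory}

\begin{theorem}\label{thm:memory}
Let $p^+$ be the number of pessimists who have a positive reward, and $o^-$ the number of optimists who have a negative reward. There is an XRSE with at most $\min(1+p^+,\,2+o^-)$ memory states, computable in polynomial time.
\end{theorem}

In particular, two states suffice when all players are pessimists, however many they are. This is optimal by Proposition~\ref{prop:H2}. The reason behind the bound is (V3): uniform play punishes all pessimists with negative values at once.

\begin{lemma}\label{lm:onebit}
If no optimist has a negative reward, an XRSE with two memory states can be computed in polynomial time.
\end{lemma}

\begin{proof}
For each pessimist $i$ and each $u\in V_i$, remove edges as follows. If $\val_i(u)<0$, keep only the edge selected by $\sigma_i^\star$. Otherwise, keep the edges $uv$ with $\val_i(v)\ge0$; there is one by (V2). By (V1), every removed edge $uv$ of $i$ has $\val_i(v)<0$. Replace all negative rewards by $0$, and call the result $\Game^+$. By Theorem~\ref{thm:BHT}(a), it has a stationary XRSE $\brho$.

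In $\Game$, let the players follow $\brho$ until a removed edge is taken, and play uniformly from then on. Optimists have the same edges and rewards in both games, so they cannot gain. Let $i$ be a pessimist, with risk measure $z$ in $\Game$.

Suppose that $z\ge0$. Then $z$ is also her risk measure in $\Game^+$. A deviation that almost surely keeps to $\Game^+$ yields no more in $\Game$ than in $\Game^+$, hence at most $z$. Any other deviation yields less than $0$ by (V3).

Suppose that $z<0$. Some history $h$ that occurs under $\brho$ ends in a terminal of reward $z$. We show, backwards along $h$, that all its vertices have value at most $z$. Let $uv$ be an edge of $h$ with $\val_i(v)\le z$. If $u\in V_i$, then, since $uv$ was kept and $\val_i(v)<0$, we have $\val_i(u)<0$ and $v=\sigma_i^\star(u)$. So (V2) gives $\val_i(u)\le z$, whether or not $u\in V_i$.

Consequently, at each vertex of $i$ on $h$, the only kept edge is the one that $h$ takes. Under any deviation, either $h$ still occurs, or with positive probability she takes a removed edge from a vertex of $h$. In the second case she is held to $z$ by (V1) and (V3). In neither case does she gain.
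\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memory}]
Eliminating a player by Lemma~\ref{lm:elimination} costs one memory state. She then has no choices, so her rewards can be set to $0$. Eliminate either the $p^+$ pessimists and apply Theorem~\ref{thm:signs}, or the $o^-$ optimists and apply Lemma~\ref{lm:onebit}.
\end{proof}

\subsection{One private draw}

The profiles above watch for deviations. This is never necessary: the conjecture on stationary XRSEs becomes true if each player may choose her stationary strategy at random. Initial random choices of this kind are used in~\cite{BHT25} for games in which all players are optimists.

\begin{theorem}\label{thm:lottery}
Every game has an XRSE made of lotteries of size at most $|P|+2$, computable in polynomial time.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lm:normal}. Although the players draw independently, every combination of their strategies has positive probability.

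In type (I), consider the uniform profile and the profiles $(\btau^i,\sigma_i^\star)$ for $i\in P$. If some profile has $\infty$ as an outcome, add a positional one that does (Fact~\ref{fact}). Each player draws her component of one of these profiles. Every outcome that is possible under any profile then has positive probability, so no optimist can gain. A pessimist $i$ gets at least $x_i$. She is held to $x_i$, because with positive probability all the others draw $\btau^i$.

In type (II), player $j$ plays uniformly, and everybody else draws between uniform play and $\btau^j$. Every terminal is reached with positive probability, and nobody but $j$ can prevent termination. So no optimist can gain, and each pessimist $i$ gets at least $x_i$. With positive probability all the others draw $\btau^j$, which holds $j$ to $x_j$. With positive probability they all play uniformly, which holds any other pessimist $i$ to $x_i$ by (V3).
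\end{proof}

\section{Constrained existence}\label{sec:constrained}

The hardness proof of~\cite{BHT25} uses an unbounded number of pessimists, and its polynomial algorithm allows none. We settle the cases in between.

\begin{theorem}\label{thm:constrained}
Consider the games in which $|P|$ and $|O|$ satisfy given upper bounds, each finite or infinite. The constrained existence problem is polynomial if the bound on $|P|$ is $0$, or if both bounds are finite. It is $\NP$-complete otherwise.
\end{theorem}

This follows from Theorem~\ref{thm:BHT}(c) and the next two lemmas.

\begin{lemma}\label{lm:onepessimist}
Constrained existence is $\NP$-hard with one pessimist and non-negative rewards.
\end{lemma}

\begin{proof}
Let $\Phi$ be a CNF formula. The players are a pessimist~1, an optimist~2 whose rewards are all $0$, and one optimist for each clause, who controls no vertex.

At $v_0$, player~1 selects a variable, and a stochastic vertex then selects one of its two literals $\ell$. At the vertex $\ell$, player~1 moves to a terminal $t$ or to a vertex $y_\ell$. At $y_\ell$, player~2 moves to a terminal $t_\ell$ or to a terminal $t_\dagger$. Player~1 receives $1$ at $t$ and $2$ at each $t_\ell$. A clause player receives $1$ at $t_\ell$ if the clause contains $\ell$. All other rewards are $0$. We ask for an XRSE in which player~1 and all clause players have risk measure exactly $1$.

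Given a satisfying assignment, let player~1 select the variable uniformly, and move to $y_\ell$ exactly when $\ell$ is true. Let player~2 move to $t_\ell$ exactly when $\ell$ is true. The constraints hold. Whatever player~1 does, a false literal is reached with positive probability, and she then gets at most $1$. Nobody else can gain, so this is an XRSE.

Conversely, take an XRSE satisfying the constraints, and let $L$ be the set of literals $\ell$ such that $t_\ell$ is an outcome. Then $L$ meets every clause. Only one history leads to $y_\ell$, and $t_\dagger$ is not an outcome, so for $\ell\in L$ player~2 surely moves from $y_\ell$ to $t_\ell$. If $L$ contained both literals of a variable, player~1 could get $2$ by selecting that variable. Hence $L$ extends to a satisfying assignment.
\end{proof}

\begin{lemma}[App.~\ref{app:fixed}]\label{lm:fixed}
With $n$ vertices and $p$ players, constrained existence can be decided in time $(n+1)^p\,2^{O(p)}$ times a polynomial in the input size.
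\end{lemma}

\begin{proof}[Proof sketch]
We enumerate the vectors of risk measures. For each, we use the notion of \emph{anchoring} from~\cite{BHT25}, and compute by induction on $A\subseteq\Pi$ the vertices from which all players of $A$ can be anchored together.
\end{proof}

\section{Discussion}

Both existence conjectures of~\cite{BHT25} on XRSEs are now settled, but the exact amount of memory needed in general is not. Two states are sometimes necessary. We have shown that they suffice for two players, when at most one pessimist has a positive reward, and when no optimist has a negative one. We do not know whether they always do. The difficulty is that optimists, unlike pessimists, are not all punished by the same profile. It would also be interesting to know whether the exponent in Lemma~\ref{lm:fixed} must depend on the number of players.

\appendix

\section{Proof of Lemma~\ref{lm:values}}\label{app:values}

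Let $i$ be a pessimist, and let $c_1<\dots<c_r$ be her rewards together with $0$. Apply Fact~\ref{fact}, with $i$ as Max, to the outcomes paying at least $c_k$. This gives $W_k,\alpha_k,\beta_k$, with $V=W_1\supseteq\dots\supseteq W_r$. Put $W_{r+1}=\emptyset$, and let $\beta_{r+1}$ be any positional strategy. On $Z_k=W_k\setminus W_{k+1}$, set $\val_i=c_k$, let $\sigma_i^\star$ agree with $\alpha_k$, and let $\btau^i$ agree with $\beta_{k+1}$.

No play compatible with $\alpha_k$ leaves $W_k$, since Min could then switch to $\beta_k$. This proves (V2). Along a play compatible with $\sigma_i^\star$, the value is thus non-decreasing, and from some history onwards it equals some $c_k$. From there the play follows $\alpha_k$. There are countably many histories, so almost surely the payoff is at least the final value. Hence $\sigma_i^\star$ guarantees $\val_i(v)$ from $v$.

We show by induction on $k$ that $\btau^i$ holds $i$ to $c_k$ from $Z_k$. This is trivial for $k=r$, so let $k<r$ and fix a strategy $\sigma_i$. If, under $(\btau^i,\sigma_i)$, a vertex of smaller value is reached with positive probability, the induction hypothesis applies. Suppose that this is not the case. Let $\sigma_i'$ follow $\sigma_i$ until the play enters $W_{k+1}$, and $\alpha_{k+1}$ afterwards. The profiles $(\btau^i,\sigma_i)$ and $(\beta_{k+1},\sigma'_i)$ agree until the play leaves $Z_k$. So under the second profile too, the play can leave $Z_k$ only for $W_{k+1}$, after which it almost surely pays more than $c_k$. Yet $\beta_{k+1}$ ensures a payoff of at most $c_k$ with positive probability. Therefore, with positive probability the play stays in $Z_k$ and pays at most $c_k$. This event has the same probability under $(\btau^i,\sigma_i)$.

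If $i$ is an optimist, apply the above to the coalition of the other players, viewed as one pessimist with payoff $-\mu_i$.

For (V1), player $i$ can move from $u$ to $v$ and then follow $\sigma_i^\star$. This yields at least $\val_i(v)$ against $\btau^i$, so $\val_i(v)\le\val_i(u)$.

For (V3), fix a strategy of $i$. Against $\btau^i$, an outcome paying at most $\val_i(v)<0$ has positive probability. That outcome is a terminal, so some finite path to it has positive probability. The same path has positive probability when the others play uniformly. \qed

\section{Proof of Theorem~\ref{thm:borel}}\label{app:borel}

Here games are played on trees of histories, so that $\Game[\sigma_i]$ is again a game for every pure $\sigma_i$. We use the following theorem~\cite{Mar98,MS98}, see also~\cite[Section~2]{UW11}: every two-player zero-sum turn-based stochastic game on a countable graph with a Borel objective has a value, and both players have pure $\varepsilon$-optimal strategies for every $\varepsilon>0$.

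The next lemma is the strong determinacy theorem of~\cite{KMSW17}. We include a proof because we need the strategies to be pure.

\begin{lemma}\label{lm:strong}
Let $A$ be a Borel set of plays in a game between Max and Min. After every history, either Max has a pure strategy ensuring that $A$ has probability $1$, or Min has a pure strategy ensuring that it has probability less than $1$.
\end{lemma}

\begin{proof}
Let $W$ be the set of histories after which Min has no such strategy. Moves of Min and of chance do not leave $W$, and Max always has a move that stays in $W$. Restrict the game to $W$. Its value is $1$ after every $h\in W$. Otherwise Min could follow a pure, nearly optimal strategy of the restricted game, and switch to a winning strategy if Max leaves $W$, contradicting $h\in W$.

For each $h\in W$, choose a pure strategy $\alpha_h$ of the restricted game that ensures probability at least $3/4$. Max follows $\alpha_h$ until the first history $g$ after which Min can make the conditional probability of $A$ against $\alpha_h$ smaller than $1/2$. He then restarts with $\alpha_g$, and so on.

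Whatever Min does, each phase ends in a restart with conditional probability at most $1/2$. Otherwise she could make $\alpha_h$ fail with probability more than $1/4$. So almost surely there is a last phase, starting at some history $h$. Along the plays with no restart after $h$, the conditional probability of $A$ under $\alpha_h$ never drops below $1/2$. By L\'evy's zero--one law, almost all these plays belong to $A$.
\end{proof}

Assume that the payoffs take finitely many values. Apply Lemma~\ref{lm:strong} to the events $\{\mu_i\ge x\}$ with $i$ as Max if $i\in P$, and to the events $\{\mu_i\le x\}$ with $i$ as Min if $i\in O$. Every history $h$ gets a value $\val_i(h)$ among the payoffs of $i$, such that after $h$ a pure strategy guarantees it and a pure profile holds her to it. Property (V1) holds for histories, with the same proof.

We construct a steady strategy. Player $i$ keeps a \emph{target}, initially $\val_i(v_0)$, and follows a pure strategy that guarantees it. Whenever the value of the current history exceeds the target, she raises the target to that value and switches to a pure strategy that guarantees it from there. The target changes finitely often, and is never below the current value.

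Let $i$ be a pessimist. For each history $g$ at which a target is set, the plays that extend $g$, involve no later switch, and pay less than this target form a null set. So almost every play pays at least its final target, and hence at least the value of each of its prefixes.

Let $i$ be an optimist. Let $x$ be the largest value of a history that occurs, and let $g$ be a shortest occurring history of value $x$. The target is set to $x$ at $g$ and almost surely never changes afterwards. So $\X_i\ge x$.

In both cases the strategy is steady. The proof of Lemma~\ref{lm:elimination} uses only steadiness, (V1), and the fact that the others can hold a player to her value. Applying it to each player in turn, until nobody has a choice, gives a pure XRSE.

For bounded payoffs, round each of them to within $\varepsilon/2$ so that it takes finitely many values. This changes every risk measure by at most $\varepsilon/2$, and the second statement follows. \qed

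\section{Proof of Lemma~\ref{lm:npstationary}}\label{app:npstationary}

\subparagraph*{Membership.}
By Fact~\ref{fact}, whether a stationary profile is an XRSE depends only on the edges that it uses. Guess these edges. The risk measures are read off the resulting Markov chain. The best deviation of player $i$ is given by Lemma~\ref{lm:values}, after making the vertices of the other players stochastic.

\subparagraph*{Hardness.}
Let $\mathcal H$ be $\mathcal H_1$ or $\mathcal H_2$. In both, player~1 is a pessimist, her rewards are at most $3$, and she guarantees $1$ by always moving to a terminal. The rewards of player~2 lie in $[-2,0]$.

Given a CNF formula $\Phi$, add the following vertices to $\mathcal H$.
\begin{itemize}
\item A new initial vertex $w$ of player~1. Its successors are the initial vertex of $\mathcal H$, a stochastic vertex $g$, and one stochastic vertex for each variable.
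\item One vertex of player~2 for each clause, and one for each literal.
\item Three terminals $t_g$, $t_\top$ and $t_\bot$.
\end{itemize}
The vertex $g$ leads to $t_g$ and to all clauses. A clause leads to its literals, a variable to its two literals, and a literal to $t_\top$ and $t_\bot$. The new rewards are as follows, and player~3 receives $0$.
\begin{center}
\begin{tabular}{l|ccc}
 & $t_g$ & $t_\top$ & $t_\bot$\\ \hline
player 1 & $3$ & $4$ & $0$\\
player 2, if an optimist & $1$ & $-3$ & $1$\\
player 2, if a pessimist & $-3$ & $-3$ & $1$
\end{tabular}
\end{center}

Suppose that $\Phi$ has a satisfying assignment. Player~1 moves to $g$. Player~2 moves from each clause to a true literal, from true literals to $t_\top$, and from false ones to $t_\bot$. In $\mathcal H$, fix any stationary profile. Player~1 gets $3$. She gets at most $3$ in $\mathcal H$, and moving to a variable leads to $t_\bot$ with positive probability. Whatever player~2 does, $t_g$ is an outcome. It is a best outcome for him if he is an optimist, and a worst one if he is a pessimist, so his risk measure is constant. Player~3 never moves. This is a stationary XRSE.

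Conversely, take a stationary XRSE. Player~1 gets at least $1$, so $t_\bot$ is not an outcome, and every literal that is reached moves surely to $t_\top$. If only the edge from $w$ to $\mathcal H$ were used, we would obtain a stationary XRSE of $\mathcal H$, which is impossible.

Suppose that $wg$ is not used. Then some variable is reached, so $t_\top$ is an outcome, while $t_g$ and $t_\bot$ are not. Let player~2 deviate by moving to $t_\bot$ from every literal. If he is an optimist, his risk measure rises from at most $0$ to $1$. If he is a pessimist, it rises from $-3$ to at least $-2$. Both are impossible.

So $wg$ is used, player~1 gets at most $3$, and every clause contains a literal that is reached. If both literals of a variable were reached, player~1 would get $4$ by moving to that variable. The literals that are reached therefore extend to a satisfying assignment. \qed

\section{Proof of Lemma~\ref{lm:fixed}}\label{app:fixed}

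There are at most $(n+1)^p$ candidate vectors $\bar z$ of risk measures. Fix one that satisfies the constraints. All profiles below have finite memory, which loses nothing by Theorem~\ref{thm:BHT}(b).

Call an outcome \emph{admissible} if it pays each pessimist $i$ at least $z_i$, and each optimist $i$ at most $z_i$. A profile from a vertex $v$ is \emph{safe} if its outcomes are admissible and it holds each optimist $i$ to $z_i$. It \emph{anchors} an optimist $i$ if $\X_i\ge z_i$, and a pessimist $i$ if it holds her to $z_i$. A profile from $v_0$ is an XRSE with risk measures $\bar z$ exactly when it is safe and anchors everybody.

For $A\subseteq\Pi$, let $S_A$ be the set of vertices from which some safe profile anchors all players of $A$. We must decide whether $v_0\in S_\Pi$. Note that a safe profile remains safe after every history that occurs.

\subparagraph*{The empty set.}
Let $U$ be the set of vertices where $\val_i\le z_i$ for all optimists $i$. A safe profile almost surely stays in $U$ and has an admissible outcome. Conversely, if some profile does this from $v$, then a positional one does, by Fact~\ref{fact} with the vertices outside $U$ turned into losing terminals. Add \emph{threats}: the first player $i$ to depart from it is punished with $\btau^i$. By (V1) the result is safe. So $S_\emptyset$ is computable in polynomial time. Moreover $S_\emptyset\subseteq U$, and $S_\emptyset$ contains all successors of its stochastic vertices.

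\subparagraph*{Composition.}
Let $u\in S_\emptyset$ have distinct successors $w_1,\dots,w_r$, with $w_l\in S_{A_l}$. If $u$ is controlled, its controller draws uniformly among the $w_l$, and is punished for any other move. If $u$ is stochastic, safe profiles are used from its other successors. From $w_l$, a witness for $S_{A_l}$ is used. The resulting profile is safe. It anchors every player of $\bigcup_lA_l$, except possibly a pessimist $i$ who controls $u$. She is anchored too if $\val_i(u)\le z_i$ and she belongs to every $A_l$.

\subparagraph*{The recursion.}
For $A\ne\emptyset$, put
\[
K_A=\{u\in S_\emptyset\mid \val_i(u)\le z_i\text{ for all }i\in A\cap P\}.
\]
Then $S_A\subseteq K_A$. A \emph{trap} is a set of non-terminal vertices that contains all successors of its stochastic vertices and some successor of each of its controlled vertices. Call $u\in K_A$ a \emph{seed} if one of the following holds.
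\begin{enumerate}
\item[(1)] It is a terminal, and $\mu_i(u)=z_i$ for all $i\in A$.
\item[(2)] It lies in a trap contained in $K_A$, the outcome $\infty$ is admissible, and $z_i=0$ for all $i\in A$.
\item[(3)] It has distinct successors $w_l\in S_{A_l}$, where the $A_l$ are proper subsets of $A$ with union $A$. Moreover, if a pessimist of $A$ controls $u$, she belongs to every $A_l$.
\end{enumerate}
We claim that $S_A$ is the set of vertices from which some path inside $K_A$ reaches a seed.

Seeds belong to $S_A$. This is clear for (1), and follows by composition for (3). For (2), stay in the trap positionally and add threats. A player who does not depart gets $0$, and an optimist, or a pessimist of $A$, who does depart is held to $z_i$. By composition again, a vertex of $K_A$ with a successor in $S_A$ belongs to $S_A$. This proves one inclusion.

For the other, take a witness for $v\in S_A$, and the finite Markov chain that it induces on the reachable pairs of a vertex and a memory state. Label each state with the players of $A$ who are anchored from it. At a non-terminal state:
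\begin{enumerate}
\item[(a)] each player in its label is in the label of some successor;
\item[(b)] a pessimist in its label who controls it is in the label of every successor.
\end{enumerate}
For an optimist, (a) holds because her risk measure is a maximum over the successors. If (a) or (b) failed for a pessimist, she could combine her deviations from the successors into one that yields more than $z_i$.

Let $Q$ be the set of states reachable from the initial one through states labelled $A$ only, including the last. Their vertices lie in $K_A$. Suppose that none of these vertices satisfies (1) or (3). Then no state of $Q$ is terminal. Each $q\in Q$ has a successor in $Q$, since otherwise its successors would witness (3), by (a) and (b).

Let $q'\notin Q$ be a successor of $q\in Q$, with label $B\subsetneq A$. Then $B$ contains nobody except possibly a pessimist who controls $q$. Indeed, if it contained another player $k$, then $q'$ with the set $B$, and a successor in $Q$ with the set $A\setminus\{k\}$, would witness (3).

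Let $C$ be a bottom strongly connected component of the transition graph restricted to $Q$. Suppose that some transition of the chain leaves $C$. Its target lies outside $Q$, so its label misses some $k\in A$.
\begin{itemize}
\item If $k$ is an optimist, the chain almost surely leaves $C$, always for a state that does not anchor her. So she is not anchored in $C$.
\item If $k$ is a pessimist, that transition is not hers, by (b). Let her choose uniformly among her transitions inside $C$. Then $C$ is almost surely left by a transition that is not hers, for a state that does not anchor her. From there she can get more than $z_k$, so she is not anchored in $C$.
\end{itemize}
Both cases contradict $C\subseteq Q$. Hence $C$ is closed, its vertices form a trap, and its only outcome is $\infty$. The profile from $C$ is safe and anchors $A$, so $\infty$ is admissible and $z_i=0$ for all $i\in A$. The vertices of $C$ thus satisfy (2), which proves the claim.

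\subparagraph*{Complexity.}
Compute the sets $S_A$ by increasing $|A|$. The largest trap in $K_A$ is found by repeatedly deleting vertices that violate the definition. Condition (3) is tested by scanning the successors of $u$, while recording which unions of sets $A_l$ can be formed. For each $\bar z$, this takes time $2^{O(p)}$ times a polynomial. \qed

\end{document}
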